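\documentclass{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[noend,noline,boxed]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Covered}{\mathit{Covered}}
\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\SA}{\mathit{SA}}
\newcommand{\LCP}{\mathit{LCP}}
\newcommand{\lcp}{\mathit{lcp}}
\newcommand{\cov}{\mathit{cov}}
\newcommand{\piv}{\mathit{piv}}
\newcommand{\best}{\mathit{best}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\List}{\mathit{List}}
\newcommand{\Bucket}{\mathit{Bucket}}
\newcommand{\Delete}{\mathit{Delete}}
\newcommand{\Increment}{\mathit{Increment}}
\newcommand{\Value}{\mathit{Value}}
\newcommand{\Update}{\mathit{Update}}
\newcommand{\PC}{\textsc{PartialCovers}}
\newcommand{\APC}{\textsc{AllPartialCovers}}

\title{Simple Algorithm for Partial Covers in Words}
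\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\alpha$-\emph{partial cover} of a word $w$ of length $n$ is a factor whose occurrences contain at least $\alpha$ positions of $w$.
Kociumaka, Pissis, Radoszewski, Rytter and Wale\'n proved that $\Oh(n\log n)$ time and $\Oh(n)$ space suffice to list all shortest $\alpha$-partial covers for one $\alpha$, and also to find one of them for every $\alpha$.
We give an elementary proof of this theorem.
After building the suffix array and the LCP array, the algorithm makes $\lfloor\log_2 n\rfloor+1$ independent linear-time sweeps, each of which deletes positions from linked lists and updates two counters per list.
It uses no search trees and no facts about squares, runs or periods.
\end{abstract}

\section{Introduction}

Many words are highly repetitive without being periodic, because the repeated pieces overlap.
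Apostolico and Ehrenfeucht~\cite{AE} captured this with the notion of a \emph{cover}, a factor whose occurrences together contain all positions of the word.
The shortest cover~\cite{AFI}, and indeed all covers~\cite{MS}, can be found in linear time.
Few words have a proper cover, however, so it is natural to let some positions stay uncovered.
Flouri et al.~\cite{Flouri} studied this relaxation for borders, and Kociumaka et al.~\cite{KPRRW} for arbitrary factors.

The \emph{cover index} $\Covered(u,w)$ counts the positions of $w$ that belong to at least one occurrence of $u$.
A factor $u$ with $\Covered(u,w)\ge\alpha$ is an $\alpha$-\emph{partial cover}.
Two problems were posed in~\cite{KPRRW}.

\medskip\noindent\PC\ \textbf{problem}

\textbf{Input:} a word $w=w[1..n]$ and a threshold $\alpha\in\{1,\ldots,n\}$.

\textbf{Output:} every $\alpha$-partial cover of $w$ of minimum length.

\medskip\noindent\APC\ \textbf{problem}

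\textbf{Input:} a word $w=w[1..n]$.

\textbf{Output:} one $\alpha$-partial cover of minimum length for each $\alpha\in\{1,\ldots,n\}$.

\medskip\noindent
A factor is reported in constant space, by its length and a starting position.
For \PC\ we give both its first and its last starting position.
As in~\cite{KPRRW}, the alphabet is an arbitrary totally ordered set.

The original solution annotates a suffix tree extended with the halves of primitively rooted squares, called the Cover Suffix Tree.
It relies on the linear bound on the number of distinct squares, on fast merging of height-balanced trees, and on an algorithm for the upper envelope of line segments.
Czajka and Radoszewski~\cite{CR} implemented the merging with joinable segment trees.
Radoszewski~\cite{Rad} later removed the envelope and achieved linear time for integer alphabets.
His construction of the Cover Suffix Tree uses linear-time algorithms for runs, distinct squares and offline weighted ancestor queries.
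Mhaskar and Smyth~\cite{MhS} proposed an approach through suffix arrays, but their survey~\cite{Survey} reports that its $\Oh(n\log n)$-time subroutine for counting overlaps is incorrect and that the replacements are quadratic in the worst case.

\medskip\noindent\textbf{Our contribution.}
We give a new and simpler proof of the main result of~\cite{KPRRW}.

\begin{theorem}[\cite{KPRRW}]\label{thm:main}
Both \PC\ and \APC\ admit deterministic algorithms that use $\Oh(n\log n)$ time and $\Oh(n)$ space.
\end{theorem}

Our only external tool is the suffix array.
The entry $\SA[t]$ is the starting position of the suffix of $w$ with lexicographic \emph{rank} $t$.
Let $\lcp(i,j)$ be the length of the longest common prefix of $w[i..n]$ and $w[j..n]$, and let $\LCP[t]=\lcp(\SA[t-1],\SA[t])$ for $t\ge2$.
Once the letters are sorted and replaced by integers, both arrays can be built in $\Oh(n\log n)$ time and $\Oh(n)$ space~\cite{MM,Kasai}.
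The ranks of the suffixes that begin with a given factor form an interval, and
\begin{equation}\label{eq:lcp}
\lcp(\SA[s],\SA[t])=\min\{\LCP[s+1],\ldots,\LCP[t]\}\qquad\text{for }s<t.
\end{equation}

\paragraph{A Sketch of the Algorithm}
It is enough to find the largest cover index among the factors of each length.
In each of $\Oh(\log n)$ rounds we cut the suffix array into disjoint windows, and in each window we look only at the prefixes of the middle suffix.
As the prefix grows, its set of occurrences in the window shrinks, so a linked list can keep this set sorted.
A window may miss some occurrences, but this only lowers the computed value, and every factor has a window that misses none.

Several ingredients come from earlier work.
Lemma~\ref{lem:shift} is Radoszewski's shifting argument~\cite[Section~4]{Rad}.
Tracking the gaps of a shrinking list goes back to Moore and Smyth~\cite{MS} (see the exposition in~\cite{CR}).
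Keeping separate counters for short and long gaps, with gaps bucketed by length, follows~\cite{KPRRW}; see also~\cite{Flouri}.
The windows are the usual ranges of a binary search in the suffix array~\cite{MM}.
What we add is the reduction of the whole problem to independent, deletion-only sweeps over these windows.
It removes both the merging of sets in~\cite{KPRRW} and the analysis of runs in~\cite{Rad}.

\paragraph{Structure of the Paper}
Section~\ref{sec:windows} reduces both problems to the evaluation of certain candidates.
Section~\ref{sec:sets} specifies a small data structure for this task, and Section~\ref{sec:alg} uses it to prove Theorem~\ref{thm:main}.
The data structure is implemented in Section~\ref{sec:details}.
Section~\ref{sec:concl} contains closing remarks.

\section{Cover Profile and Windows of the Suffix Array}\label{sec:windows}

Let $\Occ(u)$ be the set of starting positions of $u$ in $w$.
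For a finite set $X$ of integers, put
\[
\cov_\ell(X)=\Big|\bigcup_{i\in X}\{i,\ldots,i+\ell-1\}\Big|,
\]
so that $\Covered(u,w)=\cov_{|u|}(\Occ(u))$.
This quantity does not change when $X$ is translated and does not decrease when $X$ is enlarged.
The \emph{cover profile} of $w$ is the sequence
\[
M(\ell)=\max\{\Covered(u,w): u\text{ is a factor of }w,\ |u|=\ell\},\qquad \ell=1,\ldots,n.
\]
A factor of length $\ell$ that attains this maximum is called \emph{optimal}.

\begin{lemma}\label{lem:reduction}
Given $\SA$, $\LCP$, the cover profile and an optimal factor of each length, both \PC\ and \APC\ can be solved in $\Oh(n)$ time.
\end{lemma}
\begin{proof}
The shortest $\alpha$-partial covers have length $\ell_\alpha=\min\{\ell:M(\ell)\ge\alpha\}$, which exists because $M(n)=n$.
As $\ell_\alpha$ is non-decreasing in $\alpha$, one scan of the profile finds all these lengths.
The optimal factors of these lengths solve \APC.

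For \PC, let $\ell=\ell_\alpha$ and cut $\SA$ into groups before each rank $t$ with $\LCP[t]<\ell$.
By~\eqref{eq:lcp}, two positions $i,j\le n-\ell+1$ share a group exactly when the same factor of length $\ell$ starts at both.
Scan $i=1,\ldots,n-\ell+1$, keeping for each group a total and the first and latest positions seen.
Position $i$ adds $\ell$ to the total if it is the first of its group, and otherwise adds $\min(i-j,\ell)$, where $j$ is the previous position of the group.
The final totals are the cover indices, and we report the groups whose total is at least $\alpha$.
\end{proof}

The next lemma limits the factors that need to be examined.

\begin{lemma}[cf.~\cite{Rad}]\label{lem:shift}
For each $\ell\in\{1,\ldots,n\}$ there is an optimal factor $u$ of length $\ell$ such that for every $p\in\Occ(u)$ some $i\in\Occ(u)$ satisfies $\lcp(i,p)=\ell$.
\end{lemma}
\begin{proof}
Take the optimal factor $u$ of length $\ell$ with the largest $\max\Occ(u)$.
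If the claim fails for $p$, then $\lcp(i,p)>\ell$ for all $i\in\Occ(u)$, including $i=p$.
Hence $u'=w[p+1..p+\ell]$ is a factor that occurs at $i+1$ for every $i\in\Occ(u)$.
So $u'$ is also optimal and $\max\Occ(u')>\max\Occ(u)$, a contradiction.
\end{proof}

A rank $r\in\{1,\ldots,n\}$ is a $k$-\emph{pivot} if it is an odd multiple of $2^k$.
Each rank is a $k$-pivot for exactly one $k$, and $0\le k\le\log_2 n$.
The \emph{window} of a $k$-pivot $r$ is
\[
W_r=\{\SA[t]: 1\le t\le n,\ |t-r|<2^k\}.
\]
Distinct $k$-pivots differ by at least $2^{k+1}$, so for fixed $k$ the windows are pairwise disjoint.

\begin{lemma}\label{lem:window}
For every nonempty factor $u$ there is a rank $r$ such that $\SA[r]\in\Occ(u)\subseteq W_r$.
\end{lemma}
\begin{proof}
Let $I$ be the interval of ranks of the suffixes that begin with $u$.
Choose a $k$-pivot $r\in I$ with $k$ as large as possible.
The numbers $r-2^k$ and $r+2^k$ are multiples of $2^{k+1}$, so neither belongs to $I$.
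Since $I$ is an interval containing $r$, it lies strictly between them.
\end{proof}

Define $W_r(\ell)=\{i\in W_r:\lcp(i,\SA[r])\ge\ell\}$.
For $\ell\ge1$, we call $(r,\ell)$ a \emph{candidate} if $\lcp(i,\SA[r])=\ell$ for some $i\in W_r$.
The \emph{value} of this candidate is $\cov_\ell(W_r(\ell))$.

\begin{lemma}\label{lem:candidates}
For each $\ell\in\{1,\ldots,n\}$, the largest value of a candidate $(r,\ell)$ equals $M(\ell)$.
If $(r,\ell)$ attains it, then the factor of length $\ell$ starting at $\SA[r]$ is optimal.
\end{lemma}
\begin{proof}
Let $(r,\ell)$ be a candidate and let $v$ be the factor of length $\ell$ starting at $\SA[r]$.
Then $W_r(\ell)=W_r\cap\Occ(v)$, so
\[
\cov_\ell(W_r(\ell))\le\Covered(v,w)\le M(\ell).
\]
It remains to exhibit a candidate of value $M(\ell)$.
Take $u$ from Lemma~\ref{lem:shift}, and take $r$ from Lemma~\ref{lem:window} applied to $u$.
Then $W_r(\ell)=\Occ(u)$, and Lemma~\ref{lem:shift} with $p=\SA[r]$ shows that $(r,\ell)$ is a candidate.
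Its value is $\Covered(u,w)=M(\ell)$.
\end{proof}

\begin{example}
Let $w=\texttt{bcccacccaccaccb}$, the running example of~\cite{KPRRW}.
The window of the $2$-pivot $r=12$ consists of the following suffixes.
\[
\begin{array}{l|ccccccc}
t&9&10&11&\mathbf{12}&13&14&15\\\hline
\SA[t]&14&7&10&\mathbf{3}&13&6&2\\
\lcp(\SA[t],3)&1&5&5&\mathbf{13}&2&2&2
\end{array}
\]
The candidate $(12,1)$ has value $7$, although $\Covered(\texttt{c},w)=10$, because three occurrences of \texttt{c} lie outside the window.
The set $W_{12}(5)=\{3,7,10\}$ contains all occurrences of \texttt{ccacc}, and the candidate $(12,5)$ has value $12=M(5)$.
\end{example}

\section{Data Structure for Shrinking Sets}\label{sec:sets}

As $\ell$ grows, the sets $W_r(\ell)$ only lose elements.
We therefore need just the following operations.

\begin{lemma}\label{lem:sets}
Suppose we are given at most $n$ pairwise disjoint sets $X_r\subseteq\{1,\ldots,n\}$.
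These sets and a common counter $\ell$, initially $0$, can be maintained in $\Oh(n)$ space under the following operations:
\begin{itemize}
\item $\Delete(i)$ removes $i$ from the set that contains it;
\item $\Increment()$ increases $\ell$ by one, provided that $\ell<n$;
\item $\Value(r)$ returns $\cov_\ell(X_r)$.
\end{itemize}
Initialization and all $\Delete$ and $\Increment$ operations take $\Oh(n)$ time in total.
Each $\Value$ query takes $\Oh(1)$ time.
\end{lemma}

The proof is given in Section~\ref{sec:details}.

\section{$\Oh(n\log n)$-time Computation of the Cover Profile}\label{sec:alg}

Round $k$ of the algorithm evaluates all candidates $(r,\ell)$ in which $r$ is a $k$-pivot.
The largest value found so far for length $\ell$ is kept in $\best[\ell]$, and the start of the corresponding factor in $\pos[\ell]$.

\begin{center}
\begin{minipage}{13cm}
\begin{algorithm}[H]
\textbf{Algorithm} \textsc{ComputeProfile}$(w)$\\
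build $\SA$ and $\LCP$, and fill $\best[1..n]$ with zeros\;
\For{$k:=0$ \KwTo $\lfloor\log_2 n\rfloor$}{
  make $\List[0],\ldots,\List[n]$ empty\;
  \ForEach{$k$-pivot $r$ and $i\in W_r$}{
    $\piv[i]:=r$;\ append $i$ to $\List[\lcp(i,\SA[r])]$\;
  }
  initialize the structure of Lemma~\ref{lem:sets} with $X_r=W_r$ for all $k$-pivots $r$\;
  \For{$\ell:=1$ \KwTo $n$}{
    \lForEach{$i\in\List[\ell-1]$}{$\Delete(i)$}
    $\Increment()$\;
    \ForEach{$i\in\List[\ell]$}{
      $r:=\piv[i]$\;
      \If{$\Value(r)>\best[\ell]$}{
        $\best[\ell]:=\Value(r)$;\ $\pos[\ell]:=\SA[r]$\;
      }
    }
  }
}
\end{algorithm}
\end{minipage}
\end{center}

\paragraph{Correctness of the Algorithm}
When the queries of iteration $\ell$ are asked, the counter equals $\ell$ and the deleted positions are exactly those in $\List[0],\ldots,\List[\ell-1]$.
Thus $X_r=W_r(\ell)$ for every $k$-pivot $r$.
Such a pivot is queried precisely when $(r,\ell)$ is a candidate, and the answer is the value of this candidate.
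Every rank is a pivot in some round.
By Lemma~\ref{lem:candidates}, at the end $\best[\ell]=M(\ell)$ and an optimal factor of length $\ell$ starts at $\pos[\ell]$.

\paragraph{Complexity of the Algorithm}
Consider one round.
We have $\lcp(\SA[r],\SA[r])=n-\SA[r]+1$.
By~\eqref{eq:lcp}, the other $\lcp$ values in $W_r$ are running minima of $\LCP$, obtained by walking left and right from $r$ in $\Oh(|W_r|)$ time.
The windows are disjoint, so the lists are built in $\Oh(n)$ time and hold at most $n$ positions altogether.
By Lemma~\ref{lem:sets}, the rest of the round also takes $\Oh(n)$ time.
There are $\lfloor\log_2 n\rfloor+1$ rounds, and they reuse the same memory.
We obtain the following lemma, which gives Theorem~\ref{thm:main} when combined with Lemma~\ref{lem:reduction}.

\begin{lemma}
\textsc{ComputeProfile} finds the cover profile and an optimal factor of each length in $\Oh(n\log n)$ time and $\Oh(n)$ space.
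\end{lemma}

\section{Implementation Details}\label{sec:details}

It remains to prove Lemma~\ref{lem:sets}.
We store each $X_r$ as an increasing doubly linked list with two sentinels of its own, $-n$ and $2n$.
Each element has a pointer to its list node and knows its set.
One scan of $1,\ldots,n$ builds all the lists.

The \emph{gaps} of a list are the differences of neighboring entries, sentinels included.
They form a multiset of integers from $\{1,\ldots,3n\}$.
For $0\le\ell\le n$,
\begin{equation}\label{eq:gaps}
\cov_\ell(X_r)=-\ell+\sum_{g\text{ a gap of }X_r}\min(g,\ell).
\end{equation}
To see this, assign each covered integer $y$ to the largest $i\in X_r$ with $i\le y$.
An element followed by a gap $g$ receives $\min(g,\ell)$ integers; for the last element this holds because $g\ge n\ge\ell$.
The gap after the left sentinel exceeds $n$, so its term cancels $-\ell$.

We keep the right-hand side of~\eqref{eq:gaps} in the form $a[r]+\ell\cdot b[r]$, and this is what $\Value(r)$ returns.
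A gap $g$ is added ($\varepsilon=1$) or withdrawn ($\varepsilon=-1$) by the routine
\[
\Update(r,g,\varepsilon):\qquad
\begin{cases}
a[r]:=a[r]+\varepsilon g&\text{if }g\le\ell,\\
b[r]:=b[r]+\varepsilon;\ \ \text{append $(r,\varepsilon)$ to }\Bucket[g]&\text{if }g>\ell.
\end{cases}
\]
The operations are implemented as follows.
\begin{itemize}
\item Initialization makes $\Bucket[1..3n]$ empty.
For each $r$ it sets $a[r]:=0$ and $b[r]:=-1$, and calls $\Update(r,g,1)$ for every gap $g$ of $X_r$.
\item $\Delete(i)$, where $i\in X_r$ has list neighbors $p<i<q$, unlinks $i$ and calls
\[
\Update(r,i-p,-1),\qquad\Update(r,q-i,-1),\qquad\Update(r,q-p,1).
\]
\item $\Increment()$ sets $\ell:=\ell+1$.
Then, for each $(r,\varepsilon)$ in $\Bucket[\ell]$, it sets $a[r]:=a[r]+\varepsilon\ell$ and $b[r]:=b[r]-\varepsilon$.
\end{itemize}

\noindent\textbf{Invariant.}
With the sums ranging over all calls $\Update(r,g,\varepsilon)$ made so far for the given $r$,
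\[
a[r]=\sum_{g\le\ell}\varepsilon g,\qquad b[r]=-1+\sum_{g>\ell}\varepsilon.
\]

Each $\Update$ preserves the invariant by definition.
When the counter reaches $\ell$, the calls that must pass from the second sum to the first are those with $g=\ell$.
All of them were made while the counter was smaller than $g$, so they are exactly the calls recorded in $\Bucket[\ell]$.
Hence $\Increment$ preserves the invariant too.

It follows that $a[r]+\ell\cdot b[r]=-\ell+\sum\varepsilon\min(g,\ell)$.
A gap that has disappeared was added once and withdrawn once, so only the current gaps contribute to this sum.
By~\eqref{eq:gaps}, $\Value(r)$ is correct.

Initialization makes at most $2n$ calls to $\Update$, and the deletions make at most $3n$.
Each call takes constant time and creates at most one bucket entry, which is read at most once.
There are at most $n$ increments.
The total time and space are therefore $\Oh(n)$, and Lemma~\ref{lem:sets} follows.\qed

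\section{Conclusions}\label{sec:concl}

We have solved \PC\ and \APC\ in $\Oh(n\log n)$ time and $\Oh(n)$ space by repeating one linear-time sweep over windows of the suffix array.
The algorithm also produces the whole cover profile, which in~\cite{KPRRW} is read from an upper envelope.
It does not build the Cover Suffix Tree, so it does not replace that structure in its other applications.

If letters can only be compared, the running time is optimal.
Indeed, the shortest $2$-partial covers have length $1$ exactly when some letter repeats, and element distinctness requires $\Omega(n\log n)$ comparisons.
For integer alphabets Radoszewski's algorithm~\cite{Rad} remains asymptotically faster.
It would be interesting to know whether his linear bound has an equally elementary proof.

\begin{thebibliography}{99}

\bibitem{AE}
A.~Apostolico and A.~Ehrenfeucht.
Efficient detection of quasiperiodicities in strings.
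\emph{Theor. Comput. Sci.}, 119(2):247--265, 1993.

\bibitem{AFI}
A.~Apostolico, M.~Farach, and C.~S. Iliopoulos.
Optimal superprimitivity testing for strings.
\emph{Inf. Process. Lett.}, 39(1):17--20, 1991.

\bibitem{CR}
P.~Czajka and J.~Radoszewski.
Experimental evaluation of algorithms for computing quasiperiods.
\emph{Theor. Comput. Sci.}, 854:17--29, 2021. arXiv:1909.11336.

\bibitem{Flouri}
T.~Flouri, C.~S. Iliopoulos, T.~Kociumaka, S.~P. Pissis, S.~J. Puglisi, W.~F. Smyth, and W.~Tyczy\'nski.
Enhanced string covering.
\emph{Theor. Comput. Sci.}, 506:102--114, 2013.

\bibitem{Kasai}
T.~Kasai, G.~Lee, H.~Arimura, S.~Arikawa, and K.~Park.
Linear-time longest-common-prefix computation in suffix arrays and its applications.
In \emph{CPM}, pages 181--192, 2001.

\bibitem{KPRRW}
T.~Kociumaka, S.~P. Pissis, J.~Radoszewski, W.~Rytter, and T.~Wale\'n.
Fast algorithm for partial covers in words.
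\emph{Algorithmica}, 73(1):217--233, 2015. arXiv:1401.0163.

\bibitem{MM}
U.~Manber and G.~Myers.
Suffix arrays: A new method for on-line string searches.
\emph{SIAM J. Comput.}, 22(5):935--948, 1993.

\bibitem{MhS}
N.~Mhaskar and W.~F. Smyth.
String covering with optimal covers.
\emph{J. Discrete Algorithms}, 51:26--38, 2018.

\bibitem{Survey}
N.~Mhaskar and W.~F. Smyth.
String covering: A survey.
\emph{Fundam. Inform.}, 190(1):17--45, 2023. arXiv:2211.11856.

\bibitem{MS}
D.~Moore and W.~F. Smyth.
An optimal algorithm to compute all the covers of a string.
\emph{Inf. Process. Lett.}, 50(5):239--246, 1994. Correction: 54(2):101--103, 1995.

\bibitem{Rad}
J.~Radoszewski.
Linear time construction of cover suffix tree and applications.
In \emph{ESA}, 2023. arXiv:2308.04289.

\end{thebibliography}
\end{document}
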